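\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Std}{Std}
\newcommand{\B}{\mathscr B}
\newcommand{\U}{\mathbf U}
\newcommand{\n}{\mathfrak n}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\syp}{\mathfrak{sp}}

\title[Decomposition numbers of BMW algebras]{A short proof of the tilting formula for decomposition numbers of Birman-Murakami-Wenzl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip15pt
\begin{abstract}
We give a short proof, uniform in types $B$, $C$, $D$ and including the
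underlying Schur-Weyl duality, of the theorem of Rui and Song that identifies
decomposition numbers of Birman-Murakami-Wenzl algebras with multiplicities of
Weyl modules in tilting modules.
\end{abstract}
\maketitle

\section{Introduction}

The dimensions of the simple modules of a cellular algebra can be read off from
its decomposition matrix. This paper concerns that matrix for the
Birman-Murakami-Wenzl algebra $\B_r(\varrho,q)$ of \cite{BW,Mu}.

When $\varrho\notin\pm q^{\mathbb Z}$, Rui and Si \cite{RSi} reduced the problem
to Hecke algebras of type $A$, for which Ariki \cite{Ar} solved it over
$\mathbb C$. For $\varrho=-q^{2n+1}$, $q^{2n-1}$ or $q^{2n}$ with $n$ large,
the algebra acts on $V^{\otimes r}$, where $V$ is the natural module of a
symplectic or orthogonal quantum group. Following the work of Donkin and Tange
\cite{DT} on Brauer algebras, Rui and Song \cite[Theorem~4.7]{RS} proved over any
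field that
\[
 (T(\lambda):\Delta(\mu))=[C(\ell,\mu'):D^{f,\lambda'}],
\]
and they matched Weyl modules with cell modules, and tilting modules with
projective modules. Most of their work goes into two facts: $\B_r(\varrho,q)$ is
the endomorphism algebra of $V^{\otimes r}$, and its cell modules are the spaces
of highest weight vectors. Both are obtained by adapting Hu's analysis of coset
representatives \cite[\S5]{Hu} from the symplectic case, and the second also
uses the corresponding result in type $A$. Andersen, Stroppel and Tubbenhauer
\cite{AST} later constructed a cellular structure on the endomorphism algebra of
any tilting module. Their theory explains the passage from these two facts to the
formula, but does not supply the facts. Recent work such as \cite{WX} still takes
the duality from \cite{Hu}.

Our aim is to prove the whole theorem, these two facts included, by a shorter
route. It rests on two observations. First, the element that generates a cell
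module acts on the matching weight space of $V^{\otimes r}$ as a rank one
operator $x\mapsto\pm\langle x,z\rangle z$, where $z$ is a highest weight vector
(Lemma~\ref{rankone}). Second, the dimension of $z\B_r(\varrho,q)$ can be bounded
below by looking only at the last tensor factor (Proposition~\ref{lower}).
Counting dimensions then gives the cell modules first, and Schur-Weyl duality as
a consequence. We need neither Hu's analysis nor Schur-Weyl duality in type $A$,
and one bilinear form serves all three types. The quoted results are the
definition of the action, general tilting theory, the cellular structure of
$\B_r(\varrho,q)$ and two classical counting formulas. They are stated in
Sections~2 and~4.

Several ideas come from earlier work. The highest weight vectors are those of
\cite[Proposition~4.3]{RS}; see \cite{Hu2} for the Brauer algebra.
Lemma~\ref{rankone} extends the classical dominance lemma for Hecke algebras
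\cite{DJ}. The induction in Proposition~\ref{lower} is modelled on the light
ladders of Elias \cite{El} (see also \cite{Bo}), and it parallels Enyang's
branching filtration of cell modules \cite{En2}. Bases indexed by paths were used
for Brauer algebras on tensor space in \cite{BEG}. The last step, the passage to
idempotents, is standard; compare \cite{DT,AST}.

Section~2 sets up the tensor space and its bilinear form. Section~3 contains the
two observations. In Section~4 we deduce the theorem, which is
Theorem~\ref{main}.

\section{Tensor spaces in classical types}

Let $\kappa$ be a field and $q\in\kappa^\times$ with $q^2\ne1$. Put
$\delta=q-q^{-1}$, and let $e\le\infty$ be the order of $q^2$. The algebra
$\B_r=\B_r(\varrho,q)$ has invertible generators $T_1,\dots,T_{r-1}$. They
satisfy the braid relations and, with $E_i=1-\delta^{-1}(T_i-T_i^{-1})$,
\[
 E_iT_i=T_iE_i=\varrho^{-1}E_i,\qquad
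 E_iT_j^{\pm1}E_i=\varrho^{\pm1}E_i\quad(j=i\pm1).
\]
We write $*$ for the anti-involution fixing every $T_i$. For $w\in\mathfrak S_r$,
the element $T_w$ is defined by any reduced expression of $w$. Throughout, we are
in one of the following three cases.
\begin{equation}\label{cases}
\begin{array}{c|c|c|c|c}
 \mathfrak g & N & \varrho & \rho_a\ (a\le n) & \text{rank}\\ \hline
 \syp_{2n} & 2n & -q^{2n+1} & n+1-a & n\ge r\\
 \so_{2n} & 2n & q^{2n-1} & n-a & n>r\\
 \so_{2n+1} & 2n+1 & q^{2n} & n+\frac12-a & n\ge r
\end{array}
\end{equation}
In the last case we fix a square root $q^{1/2}\in\kappa$. For $1\le a\le N$, put
$a'=N+1-a$ and $\rho_{a'}=-\rho_a$. Let $\varepsilon_a=-1$ if
$\mathfrak g=\syp_{2n}$ and $a>n$, and let $\varepsilon_a=1$ otherwise.

Let $\epsilon_1,\dots,\epsilon_n$ be orthonormal. The simple roots are
$\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$, and $\alpha_n=2\epsilon_n$,
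$\epsilon_{n-1}+\epsilon_n$, $\epsilon_n$ in the three cases respectively. A
partition $\lambda$ is identified with $\sum\lambda_i\epsilon_i$, and $\lambda'$
is its conjugate. Let $\U$ be Lusztig's divided power form of the quantum group
of $\mathfrak g$ over $\kappa$, with coproduct
\[
 e_i\mapsto e_i\otimes1+k_i\otimes e_i,\qquad
 f_i\mapsto f_i\otimes k_i^{-1}+1\otimes f_i,\qquad
 k_i\mapsto k_i\otimes k_i .
\]
All $\U$-modules are finite dimensional and of type $1$. Thus
$X=\bigoplus_\mu X_\mu$, and $k_i$ acts on $X_\mu$ by $q^{(\mu,\alpha_i)}$. A
\emph{highest weight vector} is a weight vector killed by all $e_i^{(m)}$, $m>0$.

The natural module $V$ has a basis $v_1,\dots,v_N$. Here
$\wt v_a=-\wt v_{a'}=\epsilon_a$ for $a\le n$, and $\wt v_{n+1}=0$ if $N$ is odd.
In terms of matrix units, $e_i$ and $f_i$ act for $i<n$ by
$X_{i,i+1}-X_{(i+1)',i'}$ and its transpose, while $e_n$ and $f_n$ act by
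\[
\begin{array}{lll}
 \syp_{2n}: & X_{n,n'}, & X_{n',n};\\
 \so_{2n}: & X_{n-1,n'}-X_{n,(n-1)'}, & X_{n',n-1}-X_{(n-1)',n};\\
 \so_{2n+1}: & X_{n,n+1}-q^{-1/2}X_{n+1,n'}, &
 (q^{1/2}+q^{-1/2})(X_{n+1,n}-q^{1/2}X_{n',n+1}).
\end{array}
\]
Note that $q^{1/2}+q^{-1/2}$ divides $\delta$, so it is invertible.

Put $M=V^{\otimes r}$. A \emph{word} is a tensor
$v_{a_1}\otimes\cdots\otimes v_{a_r}$, and its \emph{letters} are the $a_j$. Let
$\langle\ ,\ \rangle$ be the bilinear form for which the words are orthonormal.
It is non-degenerate on each weight space. The algebra $\B_r$ acts on $M$ from
the right and commutes with $\U$ \cite{Ha,LR}. The generators $T_i$ and $E_i$ act
on the factors $i,i+1$ by the operators
\begin{align}
 (v_a\otimes v_b)T&=q^{(\wt v_a,\wt v_b)}v_b\otimes v_a
   +\mathbf 1_{a<b}\,\delta\, v_a\otimes v_b \label{T}\\
 &\qquad-\mathbf 1_{b=a'}\,\delta\sum_{c>a}q^{\rho_c-\rho_a}
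   \varepsilon_c\varepsilon_a\,v_{c'}\otimes v_c,\notag\\
 xE&=\varepsilon_N\langle x,\eta\rangle\eta,\qquad\text{where }
 \eta=\sum_{a=1}^Nq^{-\rho_a}\varepsilon_a\,v_a\otimes v_{a'}.\label{E}
\end{align}
These are the conventions of \cite[\S2]{RS}. Both actions arise by base change
from the lattice spanned by the words over the domain
$\mathcal A=\mathbb Z[q^{\pm1},\delta^{-1}]$, where now $q$ is an indeterminate
and $q^{1/2}$ is adjoined for $\so_{2n+1}$. Write
$\varphi:\B_r^{\rm op}\to\End_\U(M)$ for the action map.

Let $\Delta(\lambda)$ and $\nabla(\lambda)$ be the Weyl and dual Weyl modules of
dominant highest weight $\lambda$. Both have the Weyl character $\chi(\lambda)$.
A module is \emph{tilting} if it has a filtration by Weyl modules and one by dual
Weyl modules. We use the following general facts; see \cite{APW,An,Pa} and
\cite[\S2]{AST}, and also \cite{Ka,RH} for arbitrary $\kappa$ and $q$.
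\begin{itemize}
\item[(T1)] $\Hom_\U(\Delta(\lambda),X)$ is naturally the space of highest weight
vectors in $X_\lambda$. Dually, $\Hom_\U(X,\nabla(\lambda))$ is naturally the
space of linear forms on $X_\lambda$ that vanish on
$f_i^{(m)}X_{\lambda+m\alpha_i}$ for all $i$ and all $m>0$.
\item[(T2)] Tensor products and direct summands of tilting modules are tilting.
The indecomposable tilting modules $T(\lambda)$ are indexed by dominant weights.
We have $(T(\lambda):\Delta(\lambda))=1$, and $(T(\lambda):\Delta(\mu))\neq0$
only if $\lambda-\mu$ is a sum of simple roots.
\item[(T3)] If $X$ is tilting, then $\dim\Hom_\U(\Delta(\lambda),X)$ equals
$(X:\Delta(\lambda))$, the coefficient of $\chi(\lambda)$ in $\ch X$. Moreover,
$\dim\End_\U(X)=\sum_\lambda(X:\Delta(\lambda))^2$.
\end{itemize}
The module $V$ is simple with character $\chi(\epsilon_1)$. Hence $V$ and $M$ are
tilting.

Define $\mathcal F=\Hom_\U(-,M)$ and $\mathbf f=\Hom_\U(M,-)$. The first functor
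takes values in right $\B_r$-modules. The second takes values in left
$\B_r$-modules, which we regard as right modules through $*$. Let
$H(\lambda)\subseteq M_\lambda$ be the right $\B_r$-module of highest weight
vectors of weight $\lambda$.

\begin{lemma}\label{form}
\begin{enumerate}
\item $\langle xb,x'\rangle=\langle x,x'b^*\rangle$ for $x,x'\in M$ and
$b\in\B_r$.
\item $\mathbf f(\nabla(\lambda))\cong H(\lambda)\cong\mathcal F(\Delta(\lambda))$
as right $\B_r$-modules, for every dominant $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the three terms in \eqref{T} has a symmetric matrix; for the third,
replace $(a,c)$ by $(c',a')$. This gives (1).

On $V$, the transpose of $f_i$ is $c_ie_ik_i^{-1}$. Here $c_i=q^{-1}$, except that
$c_n=q^{-2}$ for $\syp_{2n}$ and $c_n=q^{1/2}+q^{-1/2}$ for $\so_{2n+1}$. Both
$f_i$ and $e_ik_i^{-1}$ have a coproduct of the form
$u\otimes k_i^{-1}+1\otimes u$, so the same identity holds on $M$. Taking $m$th
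powers over $\mathcal A$ and specializing, we find that the transpose of
$f_i^{(m)}$ on $M$ is a unit times $e_i^{(m)}k_i^{-m}$. So, for $x\in M_\lambda$,
the form $\langle-,x\rangle$ vanishes on all $f_i^{(m)}M$ with $m>0$ exactly when
$x\in H(\lambda)$. Now (2) follows from (T1) and (1).
\end{proof}

Let $\Pi_r$ be the set of partitions of $r,r-2,r-4,\dots$. Call two partitions
\emph{adjacent} if they differ by one box. Let $d_r(\lambda)$ be the number of
walks of length $r$ from $\emptyset$ to $\lambda$ through adjacent partitions.
If $\lambda$ is a partition of $r-2f$, it is classical (see \cite{St}) that
\begin{equation}\label{walks}
 d_r(\lambda)=\frac{r!}{2^f\,f!\,(r-2f)!}\,|\Std(\lambda)|,
\end{equation}
where $\Std(\lambda)$ is the set of standard $\lambda$-tableaux.

Next, let $\mu$ be a partition of size less than $r$. Brauer's formula states
that $\chi(\mu)\ch V=\sum_a\chi(\mu+\wt v_a)$. The terms with a non-dominant
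argument vanish, except that for $\so_{2n+1}$ the term
$\chi(\mu-\epsilon_n)=-\chi(\mu)$ cancels the term of $v_{n+1}$. By the rank
condition in \eqref{cases}, what remains is the sum of $\chi(\nu)$ over all
partitions $\nu$ adjacent to $\mu$. Hence
$\ch M=\sum_{\lambda\in\Pi_r}d_r(\lambda)\chi(\lambda)$. By (T3), $H(\lambda)=0$
for dominant $\lambda\notin\Pi_r$, and
\begin{equation}\label{dims}
 \dim H(\lambda)=d_r(\lambda)\quad(\lambda\in\Pi_r),\qquad
 \dim\End_\U(M)=\sum_{\lambda\in\Pi_r}d_r(\lambda)^2 .
\end{equation}

\section{Highest weight vectors of $V^{\otimes r}$}

For $1\le k\le r$, put
\[
 \n_k=\sum_{w\in\mathfrak S_k}(-q)^{-\ell(w)}T_w\in\B_k,\qquad
 u_k=(v_k\otimes\cdots\otimes v_2\otimes v_1)\n_k\in V^{\otimes k}.
\]
Let $u_0$ be the empty tensor. Splitting the sum into cosets shows that
$\n_{k-1}$ and each $1-q^{-1}T_i$, $i<k$, are left factors of $\n_k$.

Call a word \emph{positive} if all its letters are at most $n$. The $E_i$ kill
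positive words. For $b<a\le n$ we have $(v_a\otimes v_b)T=v_b\otimes v_a$ and
$(v_a\otimes v_a)T=q\,v_a\otimes v_a$. By \eqref{T}, the span of the positive
words is thus a module for the Hecke algebra. Moreover,
\begin{equation}\label{u}
 u_k=\sum_{w\in\mathfrak S_k}(-q)^{-\ell(w)}(v_k\otimes\cdots\otimes v_1)w,
\end{equation}
where $w$ acts by permuting places.

\begin{lemma}\label{wedge}
Let $x$ be a positive word of length $k$. If $x$ has a repeated letter, then
$x\n_k=0$. If its letters are $1,\dots,k$ in some order, then
$x\n_k=\langle x,u_k\rangle u_k\ne0$.
\end{lemma}

\begin{proof}
Let $x_0$ be the weakly decreasing rearrangement of $x$, and let $w$ be the
shortest permutation with $x=x_0w$. Then $x=x_0T_w$. In the Hecke algebra
$T_w\n_k=(-q)^{-\ell(w)}\n_k$, so $x\n_k=(-q)^{-\ell(w)}x_0\n_k$. If a letter is
repeated, then some $1-q^{-1}T_i$ kills $x_0$. In the other case $x_0\n_k=u_k$,
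and $\langle x,u_k\rangle=(-q)^{-\ell(w)}$ by \eqref{u}.
\end{proof}

A \emph{block} is either $E_1\in\B_2$, with vector $\eta$, or $\n_k\in\B_k$, with
vector $u_k$. A \emph{block element} $y\in\B_r$ is a product of blocks placed
side by side so as to fill all $r$ strands. Its \emph{vector} $z\in M$ is the
tensor product of the vectors of its blocks, and its \emph{type} is the weight
of $z$. So the type is the partition $\lambda\in\Pi_r$ with one column of length
$k$ for each block $\n_k$. Every $\lambda\in\Pi_r$ occurs, and it determines the
blocks up to order.

For $\mu\in\mathbb Z^n$, put $|\mu|=\sum\mu_i$. Write $\mu\preceq\lambda$ if
$|\mu|<|\lambda|$, or if $|\mu|=|\lambda|$ and
$\mu_1+\dots+\mu_a\le\lambda_1+\dots+\lambda_a$ for all $a$. This is a partial
order, and $\mu\prec\mu+\alpha_i$ for every $i$.

\begin{lemma}\label{rankone}
Let $y$ be a block element of type $\lambda$ with vector $z$.
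\begin{enumerate}
\item $M_\mu y=0$ unless $\mu\preceq\lambda$.
\item $xy=\pm\langle x,z\rangle z$ for all $x\in M_\lambda$, with a sign
independent of $x$. In particular, $M_\lambda y=\kappa z$.
\item The module $Z_r(\lambda)=z\B_r$ lies in $H(\lambda)$ and depends only on
$\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a word of weight $\mu$ with $xy\ne0$, and cut it into segments
according to the blocks of $y$. By \eqref{E}, the segments under the blocks $E_1$
have weight $0$. So the other $|\lambda|$ letters have total weight $\mu$. Hence
$|\mu|\le|\lambda|$, with equality only if all these letters are at most $n$.
Assume equality. By Lemma~\ref{wedge}, a segment under $\n_k$ has distinct
letters, so at most $\min(a,k)$ of them are $\le a$. Summing over the segments
gives
\[
 \mu_1+\dots+\mu_a\le\sum_j\min(a,\lambda'_j)=\lambda_1+\dots+\lambda_a
 \qquad(1\le a\le n).
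\]
This proves (1).

If $\mu=\lambda$, all these bounds are attained. Taking $a=k$ shows that each
segment under $\n_k$ has the letters $1,\dots,k$. Therefore a word of weight
$\lambda$ is killed by $y$ unless each of its segments has the same weight as the
vector of its block. For words with this property, (2) follows block by block
from \eqref{E} and Lemma~\ref{wedge}. For all other words, both sides of (2) are
zero.

By (2) and (1), $e_i^{(m)}z\in M_{\lambda+m\alpha_i}y=0$ for $m>0$. So
$z\B_r\subseteq H(\lambda)$. Two neighbouring blocks are interchanged by
conjugating with the braid that carries one bundle of strands across the other,
because blocks are linear combinations of braids. Thus any other block element of
type $\lambda$ is $\beta^{-1}y\beta$ for a braid $\beta$. Its vector spans
$M_\lambda\beta^{-1}y\beta=\kappa z\beta$, and so it also generates $z\B_r$.
\end{proof}

\begin{proposition}\label{lower}
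For $\lambda\in\Pi_r$, we have $\dim Z_r(\lambda)\ge d_r(\lambda)$.
\end{proposition}

\begin{proof}
We use induction on $r$ with $\mathfrak g$ fixed. The case $r=0$ is trivial.
Filter $M$ by the $\B_{r-1}$-submodules
\[
 M^{\le a}=V^{\otimes(r-1)}\otimes\operatorname{span}\{v_1,\dots,v_a\},
\]
whose successive quotients are isomorphic to $V^{\otimes(r-1)}$. Let
$\mu\in\Pi_{r-1}$ be adjacent to $\lambda$, and define $a$ by
$\wt v_a=\lambda-\mu$. We claim that $Z_r(\lambda)$ contains an element
\begin{equation}\label{lead}
 x\equiv c\,\bar z\otimes v_a\pmod{M^{\le a-1}},
\end{equation}
where $c\in\kappa^\times$ and $\bar z$ is the vector of a block element of
$\B_{r-1}$ of type $\mu$. By Lemma~\ref{rankone}(3), we may start from the blocks
of type $\lambda$ in any order.

Suppose $\mu=\lambda-\epsilon_i$, so that $a=i$. Then $\lambda$ has a column of
length $i$. Put its block last, so that the vector is $x=z_0\otimes u_i$. By
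\eqref{u}, $x\equiv(-q)^{1-i}z_0\otimes u_{i-1}\otimes v_i$, and we take
$\bar z=z_0\otimes u_{i-1}$.

Suppose $\mu=\lambda+\epsilon_i$, so that $a=i'$. Since $|\lambda|\le r-2$, there
is a block $E_1$. Also, either $i=1$ or $\lambda$ has a column of length $i-1$.
Hence $Z_r(\lambda)$ contains a vector $z_0\otimes u_{i-1}\otimes\eta$. Write
$\n_i=\n_{i-1}Y$ with $Y\in\B_i$, taking $Y=1$ if $i=1$. Apply $Y$ to the $i$
tensor factors that precede the last one. The result is
\[
 x=\sum_{j=1}^Nq^{-\rho_j}\varepsilon_j\;
 z_0\otimes(v_{i-1}\otimes\cdots\otimes v_1\otimes v_j)\n_i\otimes v_{j'}.
\]
The terms with $j>i$ lie in $M^{\le i'-1}$. By Lemma~\ref{wedge}, the terms with
$j<i$ vanish, and the term with $j=i$ is a non-zero multiple of
$z_0\otimes u_i\otimes v_{i'}$. So we take $\bar z=z_0\otimes u_i$, and the claim
is proved.

By \eqref{lead}, the image of $Z_r(\lambda)\cap M^{\le a}$ in
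$M^{\le a}/M^{\le a-1}$ contains $\bar z\B_{r-1}=Z_{r-1}(\mu)$. Different $\mu$
give different $a$. Summing over the $\mu\in\Pi_{r-1}$ adjacent to $\lambda$, we
get
\[
 \dim Z_r(\lambda)\ge\sum_\mu\dim Z_{r-1}(\mu)\ge\sum_\mu d_{r-1}(\mu)
 =d_r(\lambda).\qedhere
\]
\end{proof}

\section{Decomposition numbers of Birman-Murakami-Wenzl algebras}

We first recall the cell modules. For $\lambda\in\Pi_r$ with $|\lambda|=r-2f$,
let $y_\lambda$ be the block element made of $f$ blocks $E_1$ followed by
$\n_{\lambda'_1},\n_{\lambda'_2},\dots$, and let $z_\lambda$ be its vector. Put
\[
 I(\lambda)=\{T_{d(\mathfrak t)}T_d\mid
 \mathfrak t\in\Std(\lambda'),\ d\in\mathscr D_f\}.
\]
Here $d(\mathfrak t)$ is the permutation of $2f+1,\dots,r$ taking the row reading
tableau to $\mathfrak t$, and $\mathscr D_f$ is Enyang's set of right coset
representatives of $(\mathfrak S_2\wr\mathfrak S_f)\times\mathfrak S_{r-2f}$ in
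$\mathfrak S_r$. About $I(\lambda)$ we use only that it contains $1$ and, by
\eqref{walks}, has $d_r(\lambda)$ elements.

Enyang \cite{En} proved that
\begin{equation}\label{cell}
 \{b^*y_\lambda c\mid\lambda\in\Pi_r,\ b,c\in I(\lambda)\}
\end{equation}
is a cellular basis of $\B_r$ in the sense of \cite{GL}. (He uses symmetrizers.
Replacing $q$ by $-q^{-1}$ leaves $\B_r$ unchanged and gives the form above.) The
cell of $\lambda$ is usually labelled $(f,\lambda')$, and the usual order on these
labels is the reverse of $\preceq$. Thus the basis elements with index
$\nu\prec\lambda$ span a two-sided ideal $\B_r^{\prec\lambda}$, and the cell
module
\[
 C(\lambda)=C(f,\lambda')
 =(y_\lambda\B_r+\B_r^{\prec\lambda})/\B_r^{\prec\lambda}
\]
has as a basis the classes of the $y_\lambda c$, $c\in I(\lambda)$.

Let $D(\lambda)=D^{f,\lambda'}$ be the quotient of $C(\lambda)$ by the radical of
its invariant form. By \cite{GL}, the non-zero $D(\lambda)$ are absolutely simple
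and form a complete set of simple modules. For these,
\begin{equation}\label{tri}
 [C(\lambda):D(\lambda)]=1,\qquad
 [C(\mu):D(\lambda)]\ne0\ \Longrightarrow\ \mu\preceq\lambda .
\end{equation}
Let $P(f,\lambda')$ be the projective cover of $D(\lambda)$. By Xi \cite{Xi} (see
also \cite[\S3]{RSi}), $D(\lambda)\ne0$ if and only if $\lambda$ is $e$-regular,
with one exception: $D(\emptyset)=0$ when $r>0$ is even and
$\varrho\in\{q^{-1},-q\}$.

Finally, let $\gamma$ be the automorphism $T_i\mapsto T_{r-i}$ of $\B_r$. We write
$\tilde C$, $\tilde D$, $\tilde P$ for the modules defined by the image of the
basis \eqref{cell} under $\gamma$.

\begin{proposition}\label{cellweyl}
For $\lambda\in\Pi_r$, we have $C(\lambda)\cong H(\lambda)$, and
$\{z_\lambda c\mid c\in I(\lambda)\}$ is a basis of $H(\lambda)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{rankone}, $M_\lambda\B_r^{\prec\lambda}=0$, and there is
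$x\in M_\lambda$ with $xy_\lambda=z_\lambda$. So $h\mapsto xh$ induces a
surjection from $C(\lambda)$ onto $Z_r(\lambda)\subseteq H(\lambda)$, which sends
$y_\lambda c$ to $z_\lambda c$. Both $C(\lambda)$ and $H(\lambda)$ have dimension
$d_r(\lambda)$; for the latter, see \eqref{dims}. By Proposition~\ref{lower}, the
map is an isomorphism onto $H(\lambda)$.
\end{proof}

\begin{proposition}\label{duality}
The map $\varphi:\B_r^{\rm op}\to\End_\U(M)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $h=\sum a^\nu_{bc}\,b^*y_\nu c$ be non-zero. Choose $\lambda$ maximal for
$\preceq$ such that some $a^\lambda_{bc}$ is non-zero. By Lemma~\ref{rankone}(1),
the terms with $\nu\ne\lambda$ kill $M_\lambda$. So Lemmas~\ref{rankone}(2)
and~\ref{form}(1) give
\[
 xh=\pm\sum_{b,c\in I(\lambda)}a^\lambda_{bc}\,
 \langle x,z_\lambda b\rangle\,z_\lambda c\qquad(x\in M_\lambda).
\]
The vectors $z_\lambda c$ are linearly independent by Proposition~\ref{cellweyl},
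and hence so are the linear forms $\langle-,z_\lambda b\rangle$ on $M_\lambda$.
Therefore $M_\lambda h\neq0$, and $\varphi$ is injective. By \eqref{cell} and
\eqref{dims}, both algebras have dimension $\sum_\lambda d_r(\lambda)^2$.
\end{proof}

We can now prove \cite[Theorem~4.7]{RS}. In (3), $w_0$ is the longest element of
the Weyl group of $\mathfrak g$.

\begin{theorem}\label{main}
Let $\mathfrak g$, $n$ and $\varrho$ be as in \eqref{cases}.
\begin{enumerate}
\item Up to isomorphism, the indecomposable direct summands of $V^{\otimes r}$
are exactly the $T(\lambda)$ such that $\lambda$ is a partition of some $r-2f$
and $D^{f,\lambda'}\ne0$. In particular, each such $\lambda$ is $e$-regular.
\item Let $\lambda$ be as in {\rm(1)}, and let $\mu$ be a partition of $r-2\ell$.
Then
\begin{itemize}
\item[(a)] $\mathbf f(\nabla(\mu))\cong\mathcal F(\Delta(\mu))\cong C(\ell,\mu')$
as right $\B_r$-modules;
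\item[(b)] $\mathbf f(T(\lambda))\cong P(f,\lambda')$ as right $\B_r$-modules;
\item[(c)] $(T(\lambda):\Delta(\mu))=[C(\ell,\mu'):D^{f,\lambda'}]$.
\end{itemize}
\item Suppose $\mathfrak g=\so_{2n+1}$. Whether or not the action on $\mathcal F$
is twisted by $\gamma$, we also have
\begin{gather*}
 \mathbf f(\nabla(-w_0\mu))\cong\mathcal F(\Delta(\mu))\cong\tilde C(\ell,\mu'),
 \qquad \mathbf f(T(-w_0\lambda))\cong\tilde P(f,\lambda'),\\
 (T(-w_0\lambda):\Delta(-w_0\mu))=[\tilde C(\ell,\mu'):\tilde D^{f,\lambda'}].
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2a) is Lemma~\ref{form}(2) combined with Proposition~\ref{cellweyl}.

By Proposition~\ref{duality}, the indecomposable summands of $M$ are the modules
$Mp$, where $p$ is a primitive idempotent of $\B_r$. Fix such a $p$. By (T2),
$Mp\cong T(\lambda)$ for some dominant $\lambda$, and $\lambda\in\Pi_r$ because
$H(\lambda)\ne0$. Let $D(\nu)$ be the simple head of $p\B_r$. For every
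$\mu\in\Pi_r$, (2a) and (T3) give
\begin{equation}\label{key}
 [C(\mu):D(\nu)]=\dim C(\mu)p=\dim\Hom_\U(\Delta(\mu),Mp)
 =(T(\lambda):\Delta(\mu)).
\end{equation}
Taking $\mu=\nu$ and $\mu=\lambda$, we get $\nu\preceq\lambda$ and
$\lambda\preceq\nu$ from (T2) and \eqref{tri}. So $\nu=\lambda$. Every simple
module is the head of some $p\B_r$, so this proves (1), and \eqref{key} becomes
(2c).

By Proposition~\ref{duality} again, $\mathbf f(Mp)$ is the left module $\B_rp$,
which corresponds under $*$ to the right module $p^*\B_r$. The operators $p$ and
$p^*$ are adjoint for the non-degenerate invariant form on $D(\lambda)$. Hence
$D(\lambda)p^*\ne0$, and $p^*\B_r\cong P(f,\lambda')$. This is (2b).

The automorphism $\gamma$ is conjugation by the half twist in the braid group, so
it is inner. Twisting by $\gamma$ therefore changes no isomorphism class. In
particular, $\tilde C\cong C$, $\tilde D\cong D$ and $\tilde P\cong P$. Since
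$w_0=-1$ for $\so_{2n+1}$, part (3) follows from (2).
\end{proof}

\begin{remark}
\begin{enumerate}
\item The statement in \cite{RS} assumes $n>r$ for $\so_{2n+1}$; the proof above
also allows $n=r$. The condition $D^{f,\lambda'}\ne0$ is implicit there, since
otherwise $P(f,\lambda')$ is not defined.

\item Suppose that $q\in\mathbb C$ is a root of unity with $q^2\neq1$. Then
Theorem~\ref{main} covers every $\varrho\in\pm q^{\mathbb Z}$. Indeed, $\varrho$
is periodic in $n$ in each row of \eqref{cases}, so the rank condition can always
be met. The remaining values $\varrho=-q^{2n}$ are reached through the
isomorphism $\B_r(\varrho,q)\cong\B_r(-\varrho,-q)$, $T_i\mapsto-T_i$, which
preserves \eqref{cell} up to signs. The decomposition numbers are then given by
Soergel's character formula for tilting modules \cite{So1,So2} wherever that
formula applies. This is the application made in \cite[Remark~4.8]{RS} for
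$e\ge29$.
\end{enumerate}
\end{remark}

\end{document}
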